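\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\frake}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Cusp forms and simple lattices without Gauss sums]
{Cusp forms and simple lattices without Gauss sums}
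\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F27, 11E20, 11K38}

\begin{abstract}
We give a short proof of the estimate of Bruinier, Ehlen and Freitag for the
dimension of the space of cusp forms for the Weil representation of a finite
quadratic module. It implies that the number of simple lattices of signature
$(2,n)$ is finite. In place of Gauss sums and Fourier series, we count equally
spaced points in an arc and apply the Cauchy--Schwarz inequality. The method
also shows that a simple lattice with $n\geq 2$ has level less than $10^4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an even lattice of signature $(2,n)$ with dual lattice $L'$.
The lift of R.~Borcherds \cite{Bo1} produces meromorphic modular forms for the
orthogonal group of $L$ whose divisors are linear combinations of Heegner
divisors. Which combinations occur is governed by the space of cusp forms of
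weight $1+n/2$ for the Weil representation of $L'/L$, see \cite{Bo2}.
If this space is zero, all of them occur, and $L$ is called \emph{simple}.

E.~Freitag conjectured that the simple lattices fall into finitely many
isometry classes. M.~Bundschuh \cite{Bu} bounded their determinants when
$n\geq 3$ and the Witt rank is $2$. The conjecture was settled by
J.~H.~Bruinier, S.~Ehlen and Freitag \cite{BEF}, who built on \cite{Br} to
obtain a uniform dimension estimate for all finite quadratic modules. The
purpose of this note is to give a simpler proof of that estimate.

To state it, let $(A,Q)$ be a finite quadratic module of level $N$, put
$d=|A/\{\pm1\}|$, and write $A(-1)$ for $(A,-Q)$. Let $M_{k,A}$ and $S_{k,A}$
be the spaces of modular forms and of cusp forms of weight $k$ for the Weil
representation $\rho_A$. The following is the main theorem of \cite{BEF}
(see Theorem~\ref{thm:est} and Corollary~\ref{cor:asy} below).

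\begin{theorem*}
Given $\eps>0$, there is a constant $C_\eps$ such that
\[
 \left|\dim(S_{k,A})-\dim(M_{2-k,A(-1)})-\frac{d(k-1)}{12}\right|
 \leq C_\eps\, d\, N^{\eps-\frac12}
\]
for all finite quadratic modules $A$ and all $k\geq\frac32$ with
$2k\equiv-\sig(A)\pmod 4$.
\end{theorem*}

Like \cite{BEF}, we start from the classical dimension formula, and the problem
is to bound its elliptic and parabolic terms. In \cite{Br} and \cite{BEF} the
elliptic terms are evaluated as Gauss sums. The parabolic term is split into a
count of isotropic elements and a sum of values of a sawtooth function. These
are expanded into a finite sum and a conditionally convergent series of Gauss
sums, respectively. The Gauss sums are then bounded in terms of torsion
subgroups, and the bounds are collected into divisor sums attached to $A$.

None of these steps is needed here. For the elliptic terms it is enough to
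notice that every entry of the relevant matrices has absolute value
$|A|^{-1/2}$. The parabolic term is essentially given by the value at $t=0$ of
\[
 F(t)=\frac1{|A|}\sum_{x\in A}\{Q(x)+t\},
\]
where $\{u\}\in[0,1)$ is the fractional part of $u$. The idea is to let $t$
vary. In a mean square over $t$ only the differences $Q(x+z)-Q(x)$ matter.
They are affine in $x$, and so they run through equally spaced points of
$\R/\Z$. Counting these points in an arc bounds the increments of $F$ in mean
square (Lemma~\ref{lem:var}). Consequently the average of $F$ over $[0,h]$
changes very little when $h$ is halved. It equals $\frac12$ for $h=1$, and
after about $\log_2N$ halvings it is within $\frac1{2N}$ of $F(0)$
(Lemma~\ref{lem:mean}).

The ingredients have classical models. Taking differences is Weyl's device,
which also underlies the usual bound for Gauss sums. The principle that points
are well distributed modulo $1$ if their differences are goes back to
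Vinogradov and to van der Corput and Pisot \cite{CP}. Cassels \cite{Ca1}
proved it in the form $D\ll\sqrt{D'}\,(1+|\log D'|)$, where $D$ and $D'$ are
the discrepancies of the points and of their differences; see \cite{St} for
this history. Up to a constant factor, Lemma~\ref{lem:mean} could be deduced
from his inequality, but we prove it directly by a standard dyadic telescoping.
Close in spirit is the proof of the P\'olya--Vinogradov inequality by
Dobrowolski and Williams \cite{DW}, in which a mean square bound replaces the
Gauss sum.

The finiteness of the set of simple lattices is deduced in
Section~\ref{sect:lat}. We do not repeat their enumeration, which was carried
out by computer in \cite{BEF}. Section~\ref{sect:level} is a supplement, not
needed for the rest, which gives a numerical bound for the level.

\section{Finite quadratic modules}

Throughout, $A$ is a finite abelian group and $Q:A\to\Q/\Z$ is a quadratic form
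whose bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$ is non-degenerate. The
\emph{level} $N$ is the least positive integer with $NQ=0$. We put
$e(u)=e^{2\pi iu}$. The \emph{signature} $\sig(A)\in\Z/8\Z$ is the class of
$b^+-b^-$ for any even lattice of signature $(b^+,b^-)$ with discriminant
module $A$. We write $A[2]$ for the $2$-torsion of $A$, and $\sigma_0(N)$ for
the number of positive divisors of $N$.

All error terms will be measured by the mean reciprocal order
\[
 \eta=\frac1{|A|}\sum_{z\in A}\frac1{\ord(z)}\in(0,1].
\]

\begin{lemma}\label{lem:eta}
The exponent $m$ of $A$ satisfies $m\mid N\mid 2m$, and we have
\[
 \max\left(\frac1{|A|},\ \frac{|A[2]|}{2|A|},\ \frac1N\right)
 \leq\eta\leq\frac{2\sigma_0(N)}{N}.
\]
\end{lemma}

\begin{proof}
Since $(Nx,y)=0$ for all $x,y$, non-degeneracy gives $m\mid N$. Since
$2mQ(x)=(mx,x)=0$, we have $N\mid2m$. The three lower bounds come from the
term $z=0$, from the terms $z\in A[2]$, and from $\ord(z)\leq N$. Finally,
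there is a surjective homomorphism $A\to\Z/m\Z$. Its fibres have equal size,
and it does not increase orders. Hence
\[
 \eta\leq\frac1m\sum_{a\mid m}\frac{\varphi(a)}{a}
 \leq\frac{\sigma_0(m)}m\leq\frac{2\sigma_0(N)}N. \qedhere
\]
\end{proof}

\subsection{Averages of fractional parts}

We now study the $1$-periodic function $F$ defined in the introduction.

\begin{lemma}\label{lem:var}
For $0<h\leq1$ we have
\[
 \int_0^1\big(F(t+h)-F(t)\big)^2\,dt\leq h\eta.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of the arc $[1-h,1)$ in $\R/\Z$.
Then $\{u+h\}-\{u\}=h-\chi(u)$, and therefore
\[
 F(t+h)-F(t)=h-P(t),\qquad\text{where}\quad
 P(t)=\frac1{|A|}\sum_{x\in A}\chi(Q(x)+t).
\]
As $\int_0^1P=h$, the integral to be estimated equals $\int_0^1P^2-h^2$. We
expand $P^2$ as a sum over pairs $x,\,x+z$ and substitute $u=Q(x)+t$ in each
term. This gives
\begin{equation}\label{eq:square}
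 \int_0^1P(t)^2\,dt=\frac1{|A|}\sum_{z\in A}\int_0^1\chi(u)
 \bigg(\frac1{|A|}\sum_{x\in A}\chi\big(u+Q(z)+(x,z)\big)\bigg)\,du.
\end{equation}
Let $z$ have order $a$. By non-degeneracy, the homomorphism $x\mapsto(x,z)$ has
image $\frac1a\Z/\Z$. So the expression in large parentheses is the average of
$\chi$ over $a$ equally spaced points of $\R/\Z$. An arc of length $h$ contains
at most $ah+1$ of them, so this average is at most $h+1/a$. It follows that
$\int_0^1P^2\leq h(h+\eta)$.
\end{proof}

\begin{lemma}\label{lem:mean}
We have $\left|F(0)-\frac12\right|\leq\left(1+\frac12\log_2N\right)\sqrt\eta$.
\end{lemma}

\begin{proof}
Put $\mu(h)=\frac1h\int_0^hF(t)\,dt$, so that $\mu(1)=\frac12$. For
$0<h\leq\frac12$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:var} give
\[
 |\mu(2h)-\mu(h)|=\frac1{2h}\left|\int_0^h\big(F(t+h)-F(t)\big)\,dt\right|
 \leq\frac{\sqrt h\,\sqrt{h\eta}}{2h}=\frac{\sqrt\eta}2.
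\]
With $J=\lceil\log_2N\rceil$ we obtain
$|\mu(2^{-J})-\frac12|\leq\frac J2\sqrt\eta$. On the other hand, $Q$ takes its
values in $\frac1N\Z/\Z$, so $F(t)=F(0)+t$ for $0\leq t<\frac1N$. Thus
$\mu(2^{-J})=F(0)+2^{-J-1}$. Since $2^{-J}\leq\frac1N\leq\eta\leq\sqrt\eta$, we
conclude that $|F(0)-\frac12|\leq\frac{J+1}2\sqrt\eta$.
\end{proof}

\section{Vector valued modular forms}

Here we fix notation and recall the dimension formula. The elements of the
metaplectic group $\Mp_2(\Z)$ are the pairs $(M,\phi)$ with
$M=\kzxz abcd\in\SL_2(\Z)$ and $\phi(\tau)$ a holomorphic square root of
$c\tau+d$ on the upper half plane. On the generators
$T=\left(\kzxz1101,1\right)$ and $S=\left(\kzxz0{-1}10,\sqrt\tau\right)$, the
Weil representation on $\C[A]=\bigoplus_{x\in A}\C\frake_x$ is given by
\begin{equation}\label{eq:weil}
 \rho_A(T)\frake_x=e(-Q(x))\frake_x,\qquad
 \rho_A(S)\frake_x=\frac{e(\sig(A)/8)}{\sqrt{|A|}}\sum_{y\in A}e((x,y))\frake_y.
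\end{equation}
This is the normalization of \cite{BEF}. The representation is unitary, it has
finite image, and its complex conjugate is $\rho_{A(-1)}$.

For a representation $\omega$ of $\Mp_2(\Z)$ with finite image and
$\ell\in\frac12\Z$, let $M_\ell(\omega)$ be the space of holomorphic functions
$f$ on the upper half plane which satisfy
$f(M\tau)=\phi(\tau)^{2\ell}\omega(M,\phi)f(\tau)$ and are bounded at
$i\infty$. Let $S_\ell(\omega)$ be the subspace of those which vanish at
$i\infty$. Thus $M_{k,A}=M_k(\rho_A)$ and $S_{k,A}=S_k(\rho_A)$.

The following formula is due to Skoruppa \cite{Sk}; see
\cite[Section~4.2]{ES}. Suppose that $\omega$ has dimension $r$, that
$\omega(S^2)$ is the scalar $e(-\ell/2)$, and that $\omega(T)$ has the
eigenvalues $e(\lambda_1),\dots,e(\lambda_r)$ with $0\leq\lambda_j<1$. Then
\begin{align}\label{eq:dimgen}
 \dim M_\ell(\omega)-\dim S_{2-\ell}(\bar\omega)
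 &=\frac{r(\ell-1)}{12}-\sum_{j=1}^r\left(\lambda_j-\tfrac12\right)
   +\frac14\re\Big(e\big(\tfrac\ell4\big)\tr\omega(S)\Big)\\
 \nonumber
 &\quad+\frac2{3\sqrt3}\re\Big(e\big(\tfrac{2\ell+1}{12}\big)\tr\omega(ST)\Big).
\end{align}

Now let $k\in\frac12\Z$ with $2k\equiv-\sig(A)\pmod4$. The vectors
$\frake_x+\frake_{-x}$ span an invariant subspace $W\subset\C[A]$ of dimension
$d$. Let $\rho$ be the representation on $W$. Since
$\rho_A(S^2)\frake_x=e(-k/2)\frake_{-x}$, the forms in $S_{k,A}$ and in
$M_{2-k,A(-1)}$ take their values in $W$. The eigenvalues of $\bar\rho(T)$ are
the $e(Q(x))$ for $x\in A/\{\pm1\}$. Hence \eqref{eq:dimgen}, applied with
$\omega=\bar\rho$ and $\ell=2-k$, becomes
\begin{equation}\label{eq:dim}
 \dim(S_{k,A})-\dim(M_{2-k,A(-1)})
 =\frac{d(k-1)}{12}+\sum_{x\in A/\{\pm1\}}\left(\{Q(x)\}-\tfrac12\right)+E,
\end{equation}
where the elliptic contribution $E$ satisfies
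\begin{equation}\label{eq:ell}
 |E|\leq\frac14|\tr\rho(S)|+\frac2{3\sqrt3}|\tr\rho(ST)|
 \leq\frac23\max_{g\in\{S,ST\}}|\tr\rho(g)|.
\end{equation}

\section{Dimension estimates}

We begin with the elliptic contribution, for which no cancellation is required.

\begin{lemma}\label{lem:ell}
We have $|E|\leq\frac23\sqrt{|A|}$.
\end{lemma}

\begin{proof}
Let $g\in\{S,ST\}$. By \eqref{eq:weil}, all matrix entries $g_{x,y}$ of
$\rho_A(g)$ have absolute value $|A|^{-1/2}$. The map
$\frake_x\mapsto\frac12(\frake_x+\frake_{-x})$ is a projection onto $W$, so
$\tr\rho(g)=\frac12\sum_{x\in A}(g_{x,x}+g_{x,-x})$. Hence
$|\tr\rho(g)|\leq\sqrt{|A|}$.
\end{proof}

We can now prove the estimate, with an explicit error term.

\begin{theorem}\label{thm:est}
If $k\in\frac12\Z$ and $2k\equiv-\sig(A)\pmod4$, then
\[
 \left|\dim(S_{k,A})-\dim(M_{2-k,A(-1)})-\frac{d(k-1)}{12}\right|
 \leq d\,(5+\log_2N)\sqrt{\frac{\sigma_0(N)}N}.
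\]
\end{theorem}

\begin{proof}
The fixed points of $x\mapsto-x$ are the elements of $A[2]$. Therefore
\begin{equation}\label{eq:orbits}
 \sum_{x\in A/\{\pm1\}}\left(\{Q(x)\}-\tfrac12\right)
 =\frac{|A|}2\left(F(0)-\tfrac12\right)
 +\frac12\sum_{x\in A[2]}\left(\{Q(x)\}-\tfrac12\right).
\end{equation}
Lemma~\ref{lem:eta} gives $|A[2]|\leq2|A|\eta\leq2|A|\sqrt\eta$ and
$\sqrt{|A|}\leq|A|\sqrt\eta$. By \eqref{eq:dim} and Lemmas \ref{lem:ell}
and~\ref{lem:mean}, the left hand side in the theorem is thus at most
\[
 \frac{|A|}2\left|F(0)-\tfrac12\right|+\frac{|A[2]|}4+\frac23\sqrt{|A|}
 \leq\left(\frac53+\frac14\log_2N\right)|A|\sqrt\eta.
\]
It remains to insert $|A|\leq2d$ and $\eta\leq2\sigma_0(N)/N$, and to note that
$2\sqrt2<3$.
\end{proof}

\begin{corollary}\label{cor:asy}
The theorem stated in the introduction holds.
\end{corollary}

\begin{proof}
The elementary divisor bound $\sigma_0(N)\ll_\eps N^\eps$ implies
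$(5+\log_2N)\sqrt{\sigma_0(N)}\ll_\eps N^\eps$.
\end{proof}

\begin{corollary}\label{cor:fin}
Suppose that $S_{k,A}=\{0\}$ for some $k\geq\frac32$ with
$2k\equiv-\sig(A)\pmod4$. Then $k\leq15$, and $N$ is bounded by an absolute
constant. For each $r_0$, the modules $A$ with this property which can be
generated by $r_0$ elements lie in finitely many isomorphism classes.
\end{corollary}

\begin{proof}
The left hand side of \eqref{eq:dim} is not positive. As $\rho$ is unitary,
\eqref{eq:ell} gives $|E|\leq\frac23d$. So $\frac{k-1}{12}\leq\frac12+\frac23$,
that is, $k\leq15$. Corollary~\ref{cor:asy} gives
$\frac1{24}\leq C_{1/4}N^{-1/4}$, which bounds $N$. The last assertion follows
because $|A|\leq N^{r_0}$ and $Q$ takes its values in $\frac1N\Z/\Z$.
\end{proof}

\section{Simple lattices}\label{sect:lat}

We return to Freitag's conjecture.

\begin{corollary}
The simple even lattices of signature $(2,n)$, for all $n\geq1$ together, lie
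in finitely many isometry classes.
\end{corollary}

\begin{proof}
Let $L$ be such a lattice, and put $A=L'/L$ and $k=1+n/2$. Then $k\geq\frac32$
and $2k\equiv n-2\equiv-\sig(A)\pmod4$. By Corollary~\ref{cor:fin}, both $n$ and
$N$ are bounded. Since $A$ is generated by $n+2$ elements,
$|\det L|=|A|\leq N^{n+2}$ is bounded as well. Integral lattices of given rank
and given non-zero determinant lie in finitely many isometry classes
\cite[Chapter~9, Theorem~1.1]{Ca2}.
\end{proof}

\subsection{A numerical bound for the level}\label{sect:level}

For $k=2$, the level bound recorded in \cite[Section~4]{BEF}, without an
attempt at optimization, is $1.32\cdot10^9$. A much smaller one results from
applying the computation \eqref{eq:square} to $F$ itself. The passage from the
mean square to a single value is then the argument behind LeVeque's
inequality~\cite{Le}.

\begin{proposition}
Under the hypothesis of Corollary~\ref{cor:fin} we have $N<7\cdot10^4$.
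If $k\geq2$, then $N<10^4$.
\end{proposition}

\begin{proof}
Let $m$ be the exponent of $A$ and put $\psi(u)=\{u\}-\frac12$. The average of
$\psi$ over $u+\frac1a\Z/\Z$ is $\frac1a\psi(au)$. Identity \eqref{eq:square}
remains valid with $\psi$ in place of $\chi$ and $F-\frac12$ in place of $P$.
For $z$ of order $a$, the integral on its right hand side is then
\[
 \frac1a\int_0^1\psi(u)\psi(au+aQ(z))\,du
 =\frac1{a^2}\int_0^1\psi(au)\psi(au+aQ(z))\,du\leq\frac1{12a^2}.
\]
The equality holds because the second factor has period $1/a$, and the
inequality is Cauchy--Schwarz. Mapping $A$ onto $\Z/m\Z$ as in
Lemma~\ref{lem:eta}, we find
\[
 12\int_0^1\left(F(t)-\tfrac12\right)^2dt
 \leq\frac1m\sum_{a\mid m}\frac{\varphi(a)}{a^2}
 \leq\frac1m\prod_{p\mid m}\Big(1+\frac1p\Big)\leq1.71\,m^{-9/10}.
\]
For the last step, note that $(1+1/p)p^{-1/10}$ exceeds $1$ only for $p=2,3,5$,
and that the product of these three numbers is $2.4\cdot30^{-1/10}<1.71$.

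Put $\delta=\frac12-F(0)$. We have $F(t)\leq F(0)+t$ for $t\geq0$. So if
$\delta>0$, then
$\int_0^1(F-\frac12)^2\geq\int_0^\delta(\delta-t)^2\,dt=\delta^3/3$.
Hence $\delta\leq0.76\,m^{-3/10}$, whatever the sign of $\delta$. Now
\eqref{eq:dim}, \eqref{eq:orbits} and Lemma~\ref{lem:ell} give
\[
 \frac{d(k-1)}{12}\leq\frac{|A|}2\,\delta+\frac{|A[2]|}4+\frac23\sqrt{|A|}.
\]
Using $d\geq|A|/2$, $|A|/|A[2]|=|2A|\geq m/2$ and $|A|\geq m$, we obtain
\[
 \frac{k-1}{12}\leq\frac{0.76}{m^{3/10}}+\frac1m+\frac4{3\sqrt m}.
\]
The right hand side decreases with $m$. It is less than $0.079<\frac1{12}$ at
$m=5000$, and less than $0.041<\frac1{24}$ at $m=35000$. Since $N\leq2m$, the
proposition follows.
\end{proof}

\begin{thebibliography}{BEF}

\bibitem[Bo1]{Bo1} \emph{R. E. Borcherds}, Automorphic forms with singularities
on Grassmannians, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[Bo2]{Bo2} \emph{R. E. Borcherds}, The Gross--Kohnen--Zagier theorem in
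higher dimensions, Duke Math. J. \textbf{97} (1999), 219--233.

\bibitem[Br]{Br} \emph{J. H. Bruinier}, On the rank of Picard groups of modular
varieties attached to orthogonal groups, Compos. Math. \textbf{133} (2002),
49--63.

\bibitem[BEF]{BEF} \emph{J. H. Bruinier, S. Ehlen and E. Freitag}, Lattices with
many Borcherds products, Math. Comp. \textbf{85} (2016), 1953--1981;
arXiv:1408.4148.

\bibitem[Bu]{Bu} \emph{M. Bundschuh}, \"Uber die Endlichkeit der Klassenzahl
gerader Gitter der Signatur $(2,n)$ mit einfachem Kontrollraum, Dissertation,
Universit\"at Heidelberg (2002).

\bibitem[Ca1]{Ca1} \emph{J. W. S. Cassels}, A new inequality with application to
the theory of diophantine approximation, Math. Ann. \textbf{126} (1953),
108--118.

\bibitem[Ca2]{Ca2} \emph{J. W. S. Cassels}, Rational quadratic forms, Academic
Press (1978).

\bibitem[CP]{CP} \emph{J. G. van der Corput and C. Pisot}, Sur la discr\'epance
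modulo un, Indag. Math. \textbf{1} (1939), 143--153, 184--195, 260--269.

\bibitem[DW]{DW} \emph{E. Dobrowolski and K. S. Williams}, An upper bound for
the sum $\sum_{n=a+1}^{a+H}f(n)$ for a certain class of functions $f$,
Proc. Amer. Math. Soc. \textbf{114} (1992), 29--35.

\bibitem[ES]{ES} \emph{W. Eholzer and N.-P. Skoruppa}, Modular invariance and
uniqueness of conformal characters, Comm. Math. Phys. \textbf{174} (1995),
117--136; arXiv:hep-th/9407074.

\bibitem[Le]{Le} \emph{W. J. LeVeque}, An inequality connected with Weyl's
criterion for uniform distribution, Proc. Sympos. Pure Math. \textbf{8},
Amer. Math. Soc. (1965), 22--30.

\bibitem[Sk]{Sk} \emph{N.-P. Skoruppa}, \"Uber den Zusammenhang zwischen
Jacobiformen und Modulformen halbganzen Gewichts, Bonner Mathematische
Schriften \textbf{159} (1985).

\bibitem[St]{St} \emph{S. Steinerberger}, Poissonian pair correlation and
discrepancy, arXiv:1711.02497 (2017).

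\end{thebibliography}
\end{document}
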